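\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm,mathtools,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\gap}{gap}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\title{Spectral Gaps Imply Factors of IID\\ with Applications to Independent Sets and Colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

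\begin{document}
\maketitle

\begin{abstract}
A random configuration on a graph is a factor of IID if it can be produced from independent vertex labels by a rule that respects the symmetries of the graph. For Gibbs measures, the classical constructions need either monotonicity or a contractive coupling, and the latter is unavailable outside the uniqueness regime.

We show that a spectral gap is enough. If the Glauber dynamics of a permissive spin system on a bounded degree graph has a gap that is uniform over finite regions and boundary conditions, then every extremal Gibbs measure is a factor of IID, and the factor is exponentially local. In particular, the hard-core model on the $d$-regular tree is a factor of IID for every $d$ and every fugacity $\lambda<e^2$, although uniqueness fails above $\lambda\approx e/d$. The same conclusion holds for uniform $(\Delta+2)$-colorings of every sofic vertex-transitive graph of degree $\Delta$. The main step is a local-to-global theorem showing that the gap survives arbitrary external fields on a well-separated set.
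\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a connected graph, finite or countable, with degrees at most $\Delta$. A \emph{spin system} is given by vertex weights $\pi\colon[q]\to\R_{>0}$ and a symmetric matrix $A\in\R_{\ge0}^{q\times q}$. Two spins $a,b$ are \emph{compatible} if $A(a,b)>0$. We assume throughout that the system is \emph{permissive}, by which we mean that for any $\Delta+1$ spins some spin is compatible with all of them. This covers all systems with $A>0$, the hard-core model, and proper colorings with $q\ge\Delta+2$.

Let $\Omega\subseteq[q]^V$ be the set of configurations in which adjacent spins are compatible. For a finite $\Lambda\subseteq V$ and $\xi\in\Omega$, the \emph{finite-volume measure} $\mu_\Lambda^\xi$ lives on configurations that agree with $\xi$ outside $\Lambda$, and
\[
\mu_\Lambda^\xi(x)\propto\prod_{v\in\Lambda}\pi(x_v)\prod_{uv\in E:\ \{u,v\}\cap\Lambda\ne\emptyset}A(x_u,x_v).
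\]
A \emph{Gibbs measure} is a probability measure on $\Omega$ that has these conditional distributions. It is \emph{extremal} if its tail $\sigma$-field is trivial.

Let $\mu$ be a probability measure on $[q]^V$ and let $\Gamma$ be the group of all automorphisms of $G$ that preserve $\mu$. We call $\mu$ a \emph{factor of IID} if there are i.i.d.\ labels $\omega=(\omega_v)_{v\in V}$ and a measurable map $\Phi$ such that
\[
\Phi(\omega)\sim\mu\qquad\text{and}\qquad \Phi(g\omega)=g\Phi(\omega)\quad\text{almost surely, for each }g\in\Gamma.
\]
Factors of IID are the infinite-volume form of local randomized algorithms. Deciding which Gibbs measures are of this form is a basic problem that is hard already on the $d$-regular tree $\T_d$; see Lyons \cite{Lyo17}.

\paragraph{Couplings and Their Limits.}
The standard construction is coupling from the past. It works under strong mixing assumptions \cite{vdBS99,Spi20}, and for the maximal and minimal states of monotone systems \cite{HJL02,HS22}. It does not reach the other Gibbs measures that appear once uniqueness fails. Nam, Sly and Zhang \cite{NSZ22} crossed this barrier for the free Ising measure on $\T_d$. They showed, for large $d$, that it is a factor of IID when the edge correlation $\theta$ is at most $c/\sqrt{d-1}$, whereas uniqueness ends at $\theta=1/(d-1)$.

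The hard-core model is a good test of what lies beyond the Ising model. For each fugacity $\lambda$ there is exactly one automorphism-invariant Markov chain on $\T_d$ that is a hard-core Gibbs measure; call it $\mu_{d,\lambda}$. It is a factor of IID up to the uniqueness threshold $\lambda_c(d)=(d-1)^{d-1}/(d-2)^d\approx e/d$, by monotone coupling. We are not aware of a proof for any larger fugacity. The unweighted case $\lambda=1$ is beyond this threshold for all $d\ge6$.

\paragraph{Background on Spectral Gaps.}
For a distribution $\nu$ on $[q]^\Lambda$ and $v\in\Lambda$, put
\[
P_vf=\E_\nu[f\mid X_{\Lambda\smallsetminus v}],\qquad D_v=I-P_v,\qquad \cE(f)=\sum_{v\in\Lambda}\norm{D_vf}_\nu^2 .
\]
We write $\gap(\nu)\ge\gamma$ if $\cE(f)\ge\gamma\Var_\nu f$ for all $f$. This says that the Glauber dynamics has spectral gap at least $\gamma/|\Lambda|$. A spin system on $G$ has a \emph{uniform gap} $\gamma\in(0,1]$ if
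\begin{equation}\label{eq:uniform}
\gap(\mu_\Lambda^\xi)\ge\gamma\qquad\text{for all finite }\Lambda\subseteq V\text{ and all }\xi\in\Omega .
\end{equation}
In our setting this is equivalent to spectral independence \cite{ALO20,CLV21}. It is an $\ell^2$ condition on influences, while couplings need $\ell^1$ conditions. On graphs of exponential growth the two are far apart, and \eqref{eq:uniform} can hold in the presence of many Gibbs measures. This leads to the following question.

\begin{question}\label{q:main}
Does a uniform gap force every extremal Gibbs measure to be a factor of IID?
\end{question}

Extremality cannot be dropped. For example, a nontrivial mixture of distinct plus and minus Ising states on $\T_d$ is not even ergodic.

\subsection{Main Contribution}

We answer Question~\ref{q:main} in the affirmative, with a rate. Write $N_r(v)$ for the ball of radius $r$ around $v$. We say that a process $X$ is \emph{exponentially local} in a process $\omega$ if there are $C,c>0$ such that, for all $v$ and $r$, some function of $(\omega_u)_{u\in N_r(v)}$ equals $X_v$ with probability at least $1-Ce^{-cr}$.

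\begin{theorem}[Main]\label{thm:main}
Suppose that a permissive spin system on $G$ has a uniform gap $\gamma$. Then every extremal Gibbs measure is a factor of IID. Moreover, $\Phi(\omega)$ is exponentially local in $\omega$, with constants that depend only on $\pi,A,\Delta,\gamma$.
\end{theorem}

No amenability, unimodularity or monotonicity is assumed. The theorem also has content for finite graphs. It gives an exact sampler in which each spin is determined, up to error probability $\varepsilon$, by $\mathrm{poly}(1/\varepsilon)$ nearby labels, whatever the size of the graph.

Like \cite{NSZ22}, we observe the spins through Gaussian noise, and this produces arbitrarily large external fields. Condition \eqref{eq:uniform} gives no control under such fields: they can raise a fugacity without bound, or in effect reduce $q$ colors to two. Our main technical result is that they are harmless when they are placed far apart. For vectors $h_v\in\R^q$ indexed by a set $R$, let
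\[
\nu_h(x)\propto\nu(x)\exp\Big(\sum_{v\in R}h_v(x_v)\Big).
\]
A set is \emph{$L$-separated} if its distinct elements are at distance more than $L$.

\begin{theorem}[Main Technical Theorem]\label{thm:sparse}
Suppose that a permissive spin system on $G$ has a uniform gap $\gamma$. There are $L$ and $\gamma_*\in(0,1]$, depending only on $\pi,A,\Delta,\gamma$, such that $\gap(\nu_h)\ge\gamma_*$ for every finite-volume measure $\nu=\mu_\Lambda^\xi$ and all fields $h$ on an $L$-separated subset of $\Lambda$.
\end{theorem}

We give three applications. The first uses the spectral gap on trees of Chen, Yang, Yin and Zhang \cite{CYYZ25}.

\begin{corollary}\label{cor:hardcore}
For every $d\ge3$ and $0<\lambda<e^2$, the hard-core measure $\mu_{d,\lambda}$ is a factor of IID.
\end{corollary}

For fixed $\lambda$ and $d\to\infty$, this independent set has density $(1+o(1))\frac{\log d}{d}$. By a theorem of Rahman and Vir\'ag \cite{RV17}, no factor of IID independent set is asymptotically denser. At the uniqueness threshold the density is only $1/d$.

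The second application uses the Bochner-type inequality behind Mizgerd's proof of rapid mixing with $\Delta+2$ colors \cite{Miz26}. A vertex-transitive graph $G$ of degree $\Delta$ is \emph{sofic} if there are finite graphs $G_n$ with degrees at most $\Delta$ such that, for each $r$, the fraction of vertices of $G_n$ whose $r$-ball is isomorphic to that of $G$ tends to one.

\begin{corollary}\label{cor:coloring}
Let $q\ge\Delta+2$. The conclusion of Theorem~\ref{thm:main} holds for proper $q$-colorings of every connected graph with degrees at most $\Delta$. If $G$ is vertex-transitive and sofic, then the uniform proper $q$-colorings of $G_n$ converge locally to an automorphism-invariant Gibbs measure on $G$, and this measure is a factor of IID.
\end{corollary}

\begin{corollary}\label{cor:chains}
Let $Q$ be a reversible transition matrix on $[q]$ with positive entries, and let
\[
\theta=\tanh\Big(\frac14\max_{a,a',b,b'}\log\frac{Q(a,b)Q(a',b')}{Q(a,b')Q(a',b)}\Big).
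\]
If $\theta\sqrt{d-1}<1$, then the stationary Markov chain on $\T_d$ with matrix $Q$ is a factor of IID.
\end{corollary}

For the Ising model $\theta$ is the absolute edge correlation. Sly showed that the free measure is not a factor of IID when $\theta\sqrt{d-1}>1$ (see \cite{Lyo17}), so here Theorem~\ref{thm:main} covers the whole possible range except its endpoint. We include Corollary~\ref{cor:chains} to show this sharpness. External fields cause no difficulty in that setting, and we claim no priority for the Ising case.

We do not prove that our factors are finitary. The constant $e^2$ is inherited from \cite{CYYZ25}, and we do not determine the exact hard-core threshold.

\subsection{Proof overview}

We first use some of the labels to split $V$ into boundedly many $L$-separated classes, and we generate the spins one class at a time. For the current class $R$, start from a true sample $X\sim\mu$ and watch each spin in $R$ through Brownian noise. Subtracting from each observation its predicted drift leaves a family of independent Brownian motions, the \emph{innovations}. These are our remaining labels. Their joint law with $X$ is canonical, so equivariance is automatic. The task is to show that they determine $X$.

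In a finite window, the observations are recovered from the innovations by solving an integral equation. The Jacobian of its drift is the covariance matrix of the spins under fields on $R$. If the gap survives these fields, then the Jacobian is bounded and decays exponentially away from the diagonal in operator norm. It follows that the solution at a given vertex has a tiny $\ell^2$ Lipschitz constant as a function of all distant innovations together. There may be exponentially many of them, but the Gaussian Poincar\'e inequality does not depend on the dimension, so they can be averaged out. This is why an $\ell^2$ hypothesis suffices.

To prove Theorem~\ref{thm:sparse} we condition in two ways. If we condition on the spins in $R$, the fields disappear. If we condition on the spins outside large balls around the points of $R$, the system splits into independent balls with one field each, and a local argument shows that one field costs only a constant factor. These two bounds combine into a global one when the two conditionings are nearly independent. That in turn follows from \emph{any} positive gap once the balls are large enough. So a weak bound on the gap implies a stronger one, and we finish by turning the fields on continuously.

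\subsection{Related work}

The observation process is Eldan's stochastic localization \cite{Eld13}, in the form described by El Alaoui and Montanari \cite{EM22}. The idea of using it to construct factors of IID is due to Nam, Sly and Zhang \cite{NSZ22}. Whether innovations determine observations is a classical question in filtering \cite{FKK72}.

Lemma~\ref{lem:decay} is the detectability lemma of Aharonov, Arad, Landau and Vazirani \cite{AALV09}, with the proof of Anshu, Arad and Vidick \cite{AAV16}, followed by the usual light-cone argument. Kastoryano and Lucia \cite{KL18} used it in a similar way, to bound the angle between two overlapping blocks and so improve a gap estimate. The two-block variance inequality in Section~\ref{sec:global} is standard; see \cite{BCC02}. We include the short proofs.

\section{Preliminaries}

Unless stated otherwise, constants depend only on $\pi,A,\Delta,\gamma$. We write $|\cdot|$ for the Euclidean norm, and we use the bound $|N_r(v)|\le(\Delta+1)^r$ on the size of a ball. A function is \emph{local} if it depends on finitely many spins. Let $\beta\in(0,1]$ be the smallest positive probability of a configuration under a finite-volume measure on at most $\Delta+1$ vertices, over all graphs with degrees at most $\Delta$. Only finitely many such distributions exist, so $\beta$ is well defined.

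\begin{fact}\label{fact:beta}
Let $\nu=\mu_\Lambda^\xi$ and $v\in\Lambda$. Let $a,b$ be spins, possibly equal, that have positive probability at $v$. Let $E_{ab}$ be the event that all neighbors of $v$ have spins compatible with both $a$ and $b$. Then $\nu(E_{ab}\cap\{X_v=a\})\ge\beta$.
\end{fact}

\begin{proof}
Condition on the spins outside $N_1(v)\cap\Lambda$. Neighbors of $v$ outside $\Lambda$ are already compatible with $a$ and $b$. Go through the other neighbors in turn, and give each a spin compatible with $a$, with $b$, and with those of its at most $\Delta-1$ other neighbors that already have a spin. Finally give $v$ the spin $a$. This configuration has positive conditional probability, hence probability at least $\beta$.
\end{proof}

The Glauber dynamics of a finite-volume measure is irreducible. To reach a configuration $y$, process the vertices in order. At $v$, first change each later neighbor to a spin compatible with $y_v$ and with its own current neighbors, and then set $v$ to $y_v$.

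Irreducibility and the marginal bound in Fact~\ref{fact:beta} are the side conditions of the following theorem. We use it only in Section~\ref{sec:apps}.

\begin{theorem}[Chen, Liu and Vigoda \cite{CLV21}]\label{thm:clv}
Suppose that every finite-volume measure $\nu=\mu_\Lambda^\xi$ of a permissive spin system satisfies
\begin{equation}\label{eq:SI}
\Var_\nu\Big(\sum_{v\in\Lambda}f_v(X_v)\Big)\le C_0\sum_{v\in\Lambda}\norm{f_v}_\infty^2\qquad\text{for all }f_v\colon[q]\to\R .
\end{equation}
Then there is $C_1=C_1(\pi,A,\Delta,C_0)$ such that every finite-volume measure satisfies
\[
\Ent_\nu\phi\le C_1\sum_{v\in\Lambda}\E_\nu\Ent(\phi\mid X_{\Lambda\smallsetminus v})\qquad\text{for all }\phi\ge0 .
\]
In particular, the system has a uniform gap.
\end{theorem}

The usual definition of spectral independence has $\Var_\nu f_v(X_v)$ in place of $\norm{f_v}_\infty^2$. The two forms differ by a factor of at most $1/\beta$: center $f_v$ and set it to zero on spins of probability zero.

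\begin{fact}\label{fact:compose}
If $X$ is exponentially local in $(X',\omega)$ and $X'$ is exponentially local in $\omega$, then $X$ is exponentially local in $\omega$.
\end{fact}

\begin{proof}
Guess $X_v$ from $(X',\omega)$ on $N_r(v)$, and guess each $X'_u$ with $u\in N_r(v)$ from $\omega$ on $N_{kr}(u)$. The error probability is at most $Ce^{-cr}+(\Delta+1)^rCe^{-ckr}$. Take $k$ to be a large constant.
\end{proof}

\subsection{Decay of Correlations from a Gap}

\begin{lemma}\label{lem:decay}
Let $\nu$ be a distribution on $[q]^\Lambda$, with $\Lambda\subseteq V$ finite, whose weights are a product of vertex factors and edge factors. Suppose $\gap(\nu)\ge\delta$. If $f$ depends only on $X_S$ and $g$ only on $X_T$, then
\begin{equation}\label{eq:decay}
|\Cov_\nu(f,g)|\le\eta_\delta(\dist(S,T))\sqrt{\Var_\nu f\cdot\Var_\nu g},
\qquad
\eta_\delta(r):=\Big(1+\frac{\delta}{\Delta^2}\Big)^{-\frac12\lfloor r/(\Delta+1)\rfloor}.
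\end{equation}
\end{lemma}

Note that the bound does not involve the sizes of $S$ and $T$.

\begin{proof}
The $P_v$ are orthogonal projections, and $P_u,P_v$ commute when $u\not\sim v$. Split $\Lambda$ into $\Delta+1$ independent sets, and number the vertices $1,\dots,n$ one set after another. Let $M=P_n\cdots P_1$.

Given $\phi$ with mean zero, put $\phi_0=\phi$, $\phi_j=P_j\phi_{j-1}$ and $\epsilon_j=\norm{\phi_{j-1}-\phi_j}_\nu$. By Pythagoras, $\sum_j\epsilon_j^2=\norm{\phi}_\nu^2-\norm{M\phi}_\nu^2$. We have $D_i\phi_i=0$. For $j>i$,
\[
\norm{D_i\phi_j}_\nu\le\norm{D_i\phi_{j-1}}_\nu+\epsilon_j\mathbb I\{j\sim i\},
\]
by commutation if $j\not\sim i$ and by the triangle inequality otherwise. So $\norm{D_iM\phi}_\nu\le\sum_{j\sim i}\epsilon_j$, and Cauchy--Schwarz gives
\[
\delta\norm{M\phi}_\nu^2\le\cE(M\phi)\le\Delta^2\big(\norm{\phi}_\nu^2-\norm{M\phi}_\nu^2\big).
\]
Thus $M$ contracts mean-zero functions by the factor $(1+\delta/\Delta^2)^{-1/2}$.

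Now center $f$ and $g$, and let $k=\lfloor\dist(S,T)/(\Delta+1)\rfloor$. The operator $M^k$ consists of $k(\Delta+1)$ layers of commuting projections. If a function depends only on a set $S'$, then only the $P_v$ with $v\in S'$ in the next layer affect it, and the result depends only on $S'$ and its neighbors. Hence $M^kf$ is obtained from $f$ by applying projections $P_v$ with $\dist(v,S)<\dist(S,T)$. Each of these fixes $g$. Therefore $\langle f,g\rangle_\nu=\langle M^kf,g\rangle_\nu$, and \eqref{eq:decay} follows.
\end{proof}

For local $f$ and $g$, inequality \eqref{eq:decay} passes to weak limits. By approximation in $L^2$, it then holds for every square-integrable $g$ that depends on a possibly infinite set $T$. Taking $g$ to be the indicator of a tail event gives the following.

\begin{fact}\label{fact:tail}
A measure on $[q]^V$ that satisfies \eqref{eq:decay} for some $\delta>0$ and all local $f,g$ has a trivial tail.
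\end{fact}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Fix an extremal Gibbs measure $\mu$ and let $X\sim\mu$. Let $Z_v\in\R^q$ be the standard basis vector indexed by $X_v$. Let $(W_v)_{v\in V}$ be independent standard Brownian motions in $\R^q$, independent of $X$, and put
\[
Y_v(t)=tZ_v+W_v(t).
\]

We first describe one round. Let $S,R\subseteq V$ be disjoint, with $R$ being $L$-separated for the $L$ of Theorem~\ref{thm:sparse}. We think of the spins in $S$ as already known. For a finite $K\subseteq V$, define
\[
\cG^K_t=\sigma\big(X_{S\cap K},\ Y_u(s):u\in R\cap K,\ s\le t\big),\qquad
\cF_t=\sigma\big(X_S,\ Y_u(s):u\in R,\ s\le t\big).
\]
Given $X$, the observations in $R\cap K$ up to time $t$ have density $\exp\sum_u(\langle Y_u(t),Z_u\rangle-t/2)$ with respect to Wiener measure. By Bayes' rule,
\begin{equation}\label{eq:bayes}
\text{the law of $X$ given $\cG_t^K$ is $(\mu^\tau)_y$, where }\tau=X_{S\cap K}\text{ and }y=Y_{R\cap K}(t).
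\end{equation}
Here $\mu^\tau$ is $\mu$ conditioned on $X_{S\cap K}=\tau$. For $v\in R$, the innovation at $v$ is
\begin{equation}\label{eq:innov}
B_v(t)=Y_v(t)-\int_0^t\E[Z_v\mid\cF_s]\,ds .
\end{equation}
To fix a version of the integrand, take the coordinatewise $\limsup$ as $k\to\infty$ of $\E[Z_v\mid\cG_s^{N_k(v)}]$, computed from \eqref{eq:bayes}. This is valid by martingale convergence. It makes $B_R$ a measurable function of $(S,R,X_S,Y_R)$ that commutes with every automorphism preserving $\mu$.

The next proposition is proved in Section~\ref{sec:round} using Theorem~\ref{thm:sparse}.

\begin{proposition}\label{prop:round}
\begin{enumerate}
\item[(a)] The processes $(B_v)_{v\in R}$ are independent standard Brownian motions, and they are jointly independent of $(X_S,W_S)$.
\item[(b)] There are constants $C,c>0$ such that, for all $o\in R$ and all $r$, some function of $X_{S\cap N_r(o)}$ and $B_{R\cap N_r(o)}$ equals $X_o$ with probability at least $1-Ce^{-cr}$. This function depends on $S$ and $R$ only through their intersections with $N_r(o)$.
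\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Proposition~\ref{prop:round}]
Let $(U_v)_{v\in V}$ be i.i.d.\ uniform on $[0,1]$ and independent of $(X,W)$. Let $\chi_v$ be the least positive integer that differs from $\chi_u$ for all $u\in N_L(v)$ with $U_u<U_v$. Put $k=(\Delta+1)^L$.

Consider sequences $v=v_0,v_1,\dots,v_n$ with decreasing labels and with consecutive terms at distance at most $L$. The probability that one exists is at most $k^n/(n+1)!$. If none exists, then $\chi_v$ is determined by the labels in $N_{Ln}(v)$. So $\chi$ is well defined, takes values in $[k]$, and is exponentially local in $U$. Put
\[
R_j=\{v:\chi_v=j\},\qquad S_j=\{v:\chi_v<j\}.
\]
Each $R_j$ is $L$-separated. Given $U$, define $B_v$ for $v\in R_j$ by \eqref{eq:innov} with $(S,R)=(S_j,R_j)$. Our labels are $\omega_v=(U_v,B_v)$.

\emph{The labels are i.i.d.} Condition on $U$. The family $B_{S_j}$ is a function of $(X_{S_j},W_{S_j})$. By Proposition~\ref{prop:round}(a), $B_{R_j}$ consists of independent Brownian motions that are independent of $B_{S_j}$. Induction on $j$ shows that the conditional law of $B$ given $U$ is the product Wiener measure.

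\emph{The labels determine $X$.} Let $X^{(j)}_v=X_v\mathbb I\{\chi_v\le j\}$, so that $X^{(0)}=0$ and $X^{(k)}=X$. By Proposition~\ref{prop:round}(b), applied conditionally on $U$, the process $X^{(j)}$ is exponentially local in $(X^{(j-1)},\chi,B)$. Repeated use of Fact~\ref{fact:compose} shows that $X$ is exponentially local in $\omega$. By the Borel--Cantelli lemma, the guesses for each $X_v$ are almost surely correct for all large radii. Hence $X=\Phi(\omega)$ almost surely for a measurable map $\Phi$.

\emph{The map is equivariant.} Let $g$ be an automorphism that preserves $\mu$. It preserves the law of $(U,X,W)$ and commutes with the construction of $\omega$. So $(g\omega,gX)$ has the same law as $(\omega,X)$. It follows that $\Phi(g\omega)=gX=g\Phi(\omega)$ almost surely.
\end{proof}

\section{Recovering a Spin from the Innovations}\label{sec:round}

In this section we prove Proposition~\ref{prop:round} assuming Theorem~\ref{thm:sparse}. We keep the notation of Section~\ref{sec:main}. Set $\alpha=\frac{\log(1+\gamma_*/\Delta^2)}{2(\Delta+1)}$, so that $\eta_{\gamma_*}(r)\le2e^{-\alpha r}$. The following lemma is the only place where extremality is used.

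\begin{lemma}\label{lem:posterior}
Let $K$ be finite. Let $\nu=(\mu^\tau)_y$, where $\tau$ is a value of $X_{S\cap K}$ with positive probability and $y$ is any field on $R\cap K$. Then $\nu$ satisfies \eqref{eq:decay} with $\delta=\gamma_*$. Moreover, for all vectors $a_u\in\R^q$,
\begin{equation}\label{eq:linear}
\Var_\nu\Big(\sum_{u\in R\cap K}\langle a_u,Z_u\rangle\Big)\le\frac1{\gamma_*}\sum_u|a_u|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Take finite sets $\Lambda_n\uparrow V$. By backward martingale convergence and tail triviality, $\mu_{\Lambda_n}^\xi\to\mu$ weakly for $\mu$-almost every $\xi$. Fix such a $\xi$. For large $n$, conditioning $\mu^\xi_{\Lambda_n}$ on $\tau$ gives a finite-volume measure on $\Lambda_n\smallsetminus(S\cap K)$. Tilt it by $y$ and call the result $\nu_n$. Then $\nu_n\to\nu$ weakly, and $\gap(\nu_n)\ge\gamma_*$ by Theorem~\ref{thm:sparse}.

Lemma~\ref{lem:decay} gives \eqref{eq:decay} for $\nu_n$. The function $f$ in \eqref{eq:linear} has $\norm{D_uf}_{\nu_n}\le|a_u|$ for $u\in R\cap K$ and $D_uf=0$ otherwise, so \eqref{eq:linear} holds for $\nu_n$. Both inequalities pass to the limit.
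\end{proof}

For $u\in R\cap K$, let $B^K_u$ be defined by \eqref{eq:innov} with $\cG^K_s$ in place of $\cF_s$. The process $B^K=(B^K_u)_{u\in R\cap K}$ is a continuous $(\cG^K_t)$-martingale with the same quadratic variation as $W_{R\cap K}$. By L\'evy's characterization, it is a standard Brownian motion independent of $\cG_0^K=\sigma(X_{S\cap K})$.

\begin{lemma}\label{lem:window}
For $u\in R\cap K$ and $t>0$,
\[
\Big\lVert\sup_{s\le t}|B_u(s)-B_u^K(s)|\Big\rVert_{L^2}\le2t\,e^{-\alpha\dist(u,V\smallsetminus K)} .
\]
\end{lemma}

\begin{proof}
Let $\cH_s$ be generated by $\cG_s^K$, $X_{V\smallsetminus K}$ and $W_{V\smallsetminus K}$. Since $\cG_s^K\subseteq\cF_s\subseteq\cH_s$,
\begin{equation}\label{eq:sandwich}
\big\lVert\E[Z_u\mid\cF_s]-\E[Z_u\mid\cG^K_s]\big\rVert_{L^2}\le\big\lVert\E[Z_u\mid\cH_s]-\E[Z_u\mid\cG^K_s]\big\rVert_{L^2}.
\end{equation}
Condition on $\cG_s^K$ and let $\nu$ be the law in \eqref{eq:bayes}. The family $W_{V\smallsetminus K}$ is independent of $(X,W_K)$, so $\E[Z_u\mid\cH_s]=\E_\nu[Z_u\mid X_{V\smallsetminus K}]$.

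Let $f$ be a coordinate of $Z_u$ and let $g=\E_\nu[f\mid X_{V\smallsetminus K}]$. Then $\Var_\nu g=\Cov_\nu(f,g)$, and Lemma~\ref{lem:posterior} gives
\[
\Var_\nu g\le4e^{-2\alpha\dist(u,V\smallsetminus K)}\Var_\nu f .
\]
The variances of the coordinates of $Z_u$ sum to at most one. So \eqref{eq:sandwich} is at most $2e^{-\alpha\dist(u,V\smallsetminus K)}$. Integrating over $s\in[0,t]$ proves the lemma.
\end{proof}

Now fix $o\in R\cap K$ and $\tau$, and write $F=R\cap K$. For $y\in(\R^q)^F$, let $m(y)$ be the mean of $Z_F$ under $(\mu^\tau)_y$. Define the weighted norm
\[
|y|_o^2=\sum_{u\in F}e^{-\alpha\dist(o,u)}|y_u|^2 .
\]

\begin{lemma}\label{lem:lipschitz}
For all $y,y'$ we have $|m(y)-m(y')|_o\le\ell\,|y-y'|_o$, where $\ell=\frac2{\gamma_*}\sum_{j\in\mathbb Z}e^{-\alpha|j|/2}$.
\end{lemma}

\begin{proof}
The Jacobian of $m$ at $y$ is the covariance matrix $\Sigma$ of $Z_F$ under $(\mu^\tau)_y$. Split it into blocks $\Sigma_{ij}$ according to the shells $F_i=\{u\in F:\dist(o,u)=i\}$. Since $\dist(F_i,F_j)\ge|i-j|$, the two parts of Lemma~\ref{lem:posterior} bound the operator norm of $\Sigma_{ij}$ by $\frac2{\gamma_*}e^{-\alpha|i-j|}$. Hence, for every vector $z$,
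\[
e^{-\alpha i/2}\,|(\Sigma z)_{F_i}|\le\frac2{\gamma_*}\sum_je^{-\alpha|i-j|/2}\cdot e^{-\alpha j/2}\,|z_{F_j}| .
\]
Young's convolution inequality gives $|\Sigma z|_o\le\ell|z|_o$. Integrate along the segment from $y'$ to $y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:round}]
(a) Let $K\uparrow V$ in Lemma~\ref{lem:window}. Each finite subfamily of $B_R$ is a limit of independent Brownian motions that are eventually independent of any given finite part of $X_S$. So $B_R$ consists of independent Brownian motions and is independent of $X_S$. Finally, $(X_S,B_R)$ is a function of $(X,W_R)$, which is independent of $W_S$.

(b) Put $\kappa=\lceil2+\log(\Delta+1)/\alpha\rceil$. Given an integer $r\ge1$, let $K=N_{\kappa r}(o)$, $F=R\cap K$ and $J=R\cap N_r(o)$. Condition on $X_{S\cap K}=\tau$. By Lemma~\ref{lem:lipschitz}, for every continuous path $b$ in $(\R^q)^F$ the equation
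\[
y(s)=b(s)+\int_0^sm(y(s'))\,ds'
\]
has a unique solution. By \eqref{eq:bayes}, the solution for $b=B^K$ is $Y_F$. Fix $t\ge1$ and a spin $a$, and let $\phi_a(b)$ be coordinate $a$ of $y_o(t)$. Gr\"onwall's inequality gives
\begin{equation}\label{eq:gronwall}
|\phi_a(b)-\phi_a(b')|\le e^{\ell t}\sup_{s\le t}|b(s)-b'(s)|_o .
\end{equation}

Suppose that $b-b'$ vanishes on $J$, starts at zero, and has a square-integrable derivative. Then the right-hand side of \eqref{eq:gronwall} is at most
\[
\sqrt t\,e^{\ell t-\alpha r/2}\Big(\int_0^t|\dot b(s)-\dot b'(s)|^2\,ds\Big)^{1/2}.
\]
So $\phi_a$, as a function of the paths indexed by $F\smallsetminus J$, is Lipschitz in the Cameron--Martin norm with constant $\sqrt t\,e^{\ell t-\alpha r/2}$. By the Gaussian Poincar\'e inequality, a function with Cameron--Martin Lipschitz constant $c$ has variance at most $c^2$ under Wiener measure \cite{Bog98}. Let $\bar\phi_a(b_J)$ be the average of $\phi_a$ over independent Brownian motions on $F\smallsetminus J$. Since $B^K$ is a Brownian motion given $\tau$,
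\begin{equation}\label{eq:far}
\big\lVert Y_o(t)_a-\bar\phi_a(B^K_J)\big\rVert_{L^2}\le\sqrt t\,e^{\ell t-\alpha r/2}.
\end{equation}
This holds for each $\tau$, so it also holds when $\tau=X_{S\cap K}$ is random.

The function $\bar\phi_a$ inherits \eqref{eq:gronwall}. Each $u\in J$ is at distance at least $(\kappa-1)r$ from $V\smallsetminus K$. Lemma~\ref{lem:window} and the choice of $\kappa$ give
\begin{equation}\label{eq:near}
\big\lVert\bar\phi_a(B^K_J)-\bar\phi_a(B_J)\big\rVert_{L^2}\le e^{\ell t}(\Delta+1)^{r/2}\cdot2t\,e^{-\alpha(\kappa-1)r}\le2t\,e^{\ell t-\alpha r/2}.
\end{equation}
Take $t=\alpha r/(4\ell)$. We may assume $t\ge1$, since bounded $r$ is absorbed into $C$. Adding \eqref{eq:far} and \eqref{eq:near} gives
\[
\big\lVert Y_o(t)_a-\bar\phi_a(B_J)\big\rVert_{L^2}\le3t\,e^{-\alpha r/4}.
\]

Our guess for $X_o$ is the first $a$ that maximizes $\bar\phi_a(B_J)$. Since $Y_o(t)_a=t\,\mathbb I\{X_o=a\}+W_o(t)_a$, the guess is correct if, for every $a$, both $|W_o(t)_a|$ and $|Y_o(t)_a-\bar\phi_a(B_J)|$ are less than $t/4$. By the Gaussian tail bound and Chebyshev's inequality, it fails with probability at most
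\[
q\big(2e^{-t/32}+144\,e^{-\alpha r/2}\big).
\]
The guess uses only $S\cap K$, $R\cap K$, $X_{S\cap K}$ and $B_J$. Rescaling $r$ by $\kappa$ proves (b).
\end{proof}

\section{Local Inequalities with a Single Field}

In this section we show that one field, of any strength, changes the gap by at most a constant factor. It is important that this factor does not depend on the size of $\Lambda$.

\begin{lemma}\label{lem:one}
Assume \eqref{eq:uniform}. Let $\nu=\mu_\Lambda^\xi$, and let $h$ be a field at a single vertex $v\in\Lambda$. Then $\gap(\nu_h)\ge\gamma_1:=\beta^4\gamma/4$.
\end{lemma}

\begin{proof}
Write a configuration on $\Lambda$ as $(a,z)$, where $a$ is the spin at $v$. Sums over spins run over those with positive probability at $v$. Let $\bar\nu$ be the law of $z$ under $\nu$. Let $\nu^a$ be the law of $z$ given $X_v=a$, which is the same under $\nu$ and $\nu_h$. We have $\nu^a(z)=\bar\nu(z)\,\nu(a\mid z)/\nu(X_v=a)$. Fact~\ref{fact:beta} and the definition of $\beta$ give
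\begin{equation}\label{eq:compare}
\bar\nu(E_{ab})\ge\beta,\qquad \nu^a\le\bar\nu/\beta\ \text{ everywhere},\qquad \nu^a,\nu^b\ge\beta\bar\nu\ \text{ on }E_{ab}.
\end{equation}

Given $f$, put $f_a(z)=f(a,z)$. Let $m_a$ and $\sigma_a^2$ be the mean and variance of $f_a$ under $\nu^a$, and let $p_a=\nu_h(X_v=a)$. Then
\begin{equation}\label{eq:total}
\Var_{\nu_h}f=\sum_ap_a\sigma_a^2+\frac12\sum_{a,b}p_ap_b(m_a-m_b)^2 .
\end{equation}
For every $z\in E_{ab}$ in the support of $\bar\nu$,
\[
(m_a-m_b)^2\le3(m_a-f_a(z))^2+3(f_a(z)-f_b(z))^2+3(f_b(z)-m_b)^2 .
\]
Sum this against $\bar\nu$ over $E_{ab}$ and use \eqref{eq:compare}. With $H_{ab}=\sum_{z\in E_{ab}}\bar\nu(z)(f_a(z)-f_b(z))^2$, we obtain
\begin{equation}\label{eq:means}
(m_a-m_b)^2\le\frac3{\beta^2}(\sigma_a^2+\sigma_b^2)+\frac3\beta H_{ab}.
\end{equation}
The last term is controlled by the update at $v$. Indeed, by \eqref{eq:compare},
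\[
\norm{D_vf}_{\nu_h}^2=\frac12\sum_{a,b}\sum_{z}\frac{p_a\nu^a(z)\,p_b\nu^b(z)}{\sum_cp_c\nu^c(z)}\,(f_a(z)-f_b(z))^2\ge\frac{\beta^3}2\sum_{a,b}p_ap_bH_{ab}.
\]
Each $\nu^a$ is a finite-volume measure with no field, so \eqref{eq:uniform} gives $\sum_ap_a\sigma_a^2\le\gamma^{-1}\sum_{u\ne v}\norm{D_uf}_{\nu_h}^2$. Substituting \eqref{eq:means} and these two bounds into \eqref{eq:total},
\[
\Var_{\nu_h}f\le\Big(1+\frac3{\beta^2}\Big)\frac1\gamma\sum_{u\ne v}\norm{D_uf}_{\nu_h}^2+\frac3{\beta^4}\norm{D_vf}_{\nu_h}^2\le\frac4{\beta^4\gamma}\,\cE(f).\qedhere
\]
\end{proof}

\section{From One Field to Many}\label{sec:global}

Applying Lemma~\ref{lem:one} once per field would lose a constant factor each time. We now show that for separated fields the loss is incurred only once.

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Put $\gamma_*=\gamma_1/4$. Choose an integer $r$ with $\eta_{\gamma_*/2}(r)\le1/2$, and let $L=2r+1$. Fix $\nu=\mu_\Lambda^\xi$ and an $L$-separated set $R\subseteq\Lambda$. We claim that for all fields $h$ on $R$,
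\begin{equation}\label{eq:bootstrap}
\gap(\nu_h)\ge\gamma_*/2\quad\Longrightarrow\quad\gap(\nu_h)\ge\gamma_* .
\end{equation}

Assume the left-hand side, and take all expectations under $\nu_h$. Let $T=\Lambda\smallsetminus\bigcup_{v\in R}N_r(v)$. Given $f$ with mean zero, put
\[
f_R=\E[f\mid X_R],\qquad f_T=\E[f\mid X_T],\qquad s=\norm{f_R}^2+\norm{f_T}^2 .
\]
Since $\dist(R,T)>r$, Lemma~\ref{lem:decay} gives $|\langle f_R,f_T\rangle|\le\frac12\norm{f_R}\norm{f_T}$. So $\norm{f_R+f_T}^2\le\frac32s$. Since $s=\langle f,f_R+f_T\rangle$, Cauchy--Schwarz gives $s\le\frac32\norm f^2$. Equivalently,
\begin{equation}\label{eq:twoblock}
\tfrac12\Var f\le\E\Var(f\mid X_R)+\E\Var(f\mid X_T).
\end{equation}

Given $X_R$, the fields play no role, and the conditional law is a finite-volume measure. By \eqref{eq:uniform}, the first term on the right of \eqref{eq:twoblock} is at most $\cE(f)/\gamma$.

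The balls $N_r(v)$ with $v\in R$ are disjoint, and no edge joins two of them. Given $X_T$, the law is therefore a product over $v\in R$ of finite-volume measures on $\Lambda\cap N_r(v)$, each with a single field. Each factor has gap at least $\gamma_1$ by Lemma~\ref{lem:one}. So does the product, by the Efron--Stein inequality. Hence the second term on the right of \eqref{eq:twoblock} is at most $\cE(f)/\gamma_1$.

Since $\gamma_1\le\gamma$, we get $\Var f\le4\cE(f)/\gamma_1$. This proves \eqref{eq:bootstrap}.

Finally, fix $h$ and consider $\nu_{th}$ for $t\in[0,1]$. These measures have the same finite support, which we may assume has at least two points. The best constant $\gap(\nu_{th})$ is the minimum of $\cE(f)/\Var f$ over a fixed unit sphere of functions modulo constants, so it is continuous in $t$. At $t=0$ it is at least $\gamma\ge\gamma_*$. By \eqref{eq:bootstrap} it never lies in $[\gamma_*/2,\gamma_*)$. So it is at least $\gamma_*$ at $t=1$.
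\end{proof}

\section{Applications to Independent Sets and Colorings}\label{sec:apps}

In each application we check two things: the system has a uniform gap, and the measure in question is extremal.

\subsection{The Hard-Core Model}

We use the following theorem of Chen, Yang, Yin and Zhang \cite{CYYZ25}: for each $0<\lambda<e^2$ there is $\gamma>0$ such that the hard-core distribution with fugacity $\lambda$ on every finite tree, of any maximum degree, has gap at least $\gamma$.

\begin{proof}[Proof of Corollary~\ref{cor:hardcore}]
A boundary condition only forces some vertices to be unoccupied. So every finite-volume measure on $\T_d$ is a product of hard-core distributions on finite trees, and \eqref{eq:uniform} holds.

Let $\rho\in(0,\lambda)$ solve $\rho=\lambda(1+\rho)^{-(d-1)}$. The marginal of $\mu_{d,\lambda}$ on a ball of positive radius is the hard-core distribution with fugacity $\rho$ at the leaves and $\lambda$ elsewhere. We claim that it also has gap at least $\gamma$.

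Join each leaf of the ball to the centers of $j$ new stars with $k$ leaves each, and use fugacity $\lambda$ everywhere. The resulting tree has gap at least $\gamma$. So does its marginal on the ball, because conditioning on fewer spins can only increase an expected conditional variance. In this marginal, the leaves of the ball have fugacity $\lambda\big(1+\lambda(1+\lambda)^{-k}\big)^{-j}$. These numbers are dense in $(0,\lambda]$, so the claim follows by continuity.

Applying Lemma~\ref{lem:decay} to large balls shows that $\mu_{d,\lambda}$ satisfies \eqref{eq:decay}. By Fact~\ref{fact:tail} it is extremal, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Proper Colorings}

The mixing theorems of \cite{Miz26} are stated without boundary conditions. We therefore recall the inequality behind them, which does allow boundary conditions, and repeat Mizgerd's short deduction.

Let $H$ be a finite graph with some vertices \emph{marked}, and consider its uniform proper $q$-coloring. For a pair of colors $p$, condition on the set of vertices colored from $p$ and on all other colors. Each component of this set has two colorings, which we encode by independent uniform signs. So a function $f$ has Fourier coefficients $\hat f_p(\mathcal S)$, indexed by sets $\mathcal S$ of components.

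We keep only those $\mathcal S$ that contain a tree with no marked vertex, and we let $T=T_{\mathcal S}$ be a smallest such tree, with ties broken by a fixed order. Let $L_p$ multiply the character of $\mathcal S$ by $1/|T|$ and annihilate all other characters. Then $-L_p$ generates the chain that, at rate $ds/s^2$, resamples all unmarked tree components with at most $s$ vertices. Put $\mathcal L=\sum_pL_p$, and let $\partial T$ be the edge boundary of $T$ in $H$. For $q=3$ and any $3$-colorable $H$, Mizgerd \cite[Lemma~2.2]{Miz26} proves that
\begin{equation}\label{eq:mizgerd}
\norm{\mathcal Lf}^2\ge\E\sum_{p,\mathcal S}\frac{|T|+2-|\partial T|}{2|T|^2}\,\hat f_p(\mathcal S)^2 .
\end{equation}

\begin{lemma}\label{lem:colorSI}
If $q\ge\Delta+2$, then proper $q$-colorings satisfy \eqref{eq:SI} with $C_0=q-1$.
\end{lemma}

\begin{proof}
Let $H$ be induced by $\Lambda$ and its neighbors, and mark the vertices outside $\Lambda$. Operators $L_p$ for disjoint pairs commute and are positive semidefinite. Hence
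\[
\norm{\mathcal Lf}^2\ge\sum_{I\subseteq[q],\,|I|=3}\Big\lVert\sum_{p\subset I}L_pf\Big\rVert^2-(q-3)\sum_p\norm{L_pf}^2 .
\]
For each $I$, condition on the set of vertices colored from $I$ and on all other colors, and apply \eqref{eq:mizgerd} to that set. The total coefficient of $\hat f_p(\mathcal S)^2$ is
\[
\frac{(q-2)(|T|+2)-|\partial T|-2(q-3)}{2|T|^2}\ge\frac{q-\Delta}{2|T|}\ge\frac1{|T|},
\]
where we used $|\partial T|\le\Delta|T|-2(|T|-1)$. So $\mathcal L^2\succeq\mathcal L$.

The chain never changes a marked vertex. On colorings that agree with $\xi$ at the marked vertices it is irreducible, since it can make every Glauber move. Therefore $\Var f\le\langle f,\mathcal Lf\rangle$ under $\mu_\Lambda^\xi$.

For $f=\sum_{v\in\Lambda}f_v(X_v)$, only the singletons $\mathcal S=\{T\}$ contribute to $\langle f,\mathcal Lf\rangle$. Cauchy--Schwarz gives $\hat f_p(\{T\})^2/|T|\le\sum_{v\in T}\norm{f_v}_\infty^2$. The color of each vertex lies in $q-1$ pairs, so the lemma follows.
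\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:coloring}]
The first assertion follows from Lemma~\ref{lem:colorSI} and Theorems~\ref{thm:clv} and~\ref{thm:main}. For the second, let $\mu_n$ be the uniform coloring of $G_n=(V_n,E_n)$. We show that it converges locally to an invariant extremal Gibbs measure.

Color the vertices greedily in the order given by i.i.d.\ uniform labels, and then run the Glauber dynamics for time $t$, with each vertex updated at rate one. Call the resulting law $\nu_n^t$ on $G_n$ and $\nu^t$ on $G$. For fixed $t$, information travels only along paths with monotone labels or monotone update times. So these laws are well defined, $\nu^t$ is invariant, and the colors near a vertex can be simulated with arbitrarily small error inside a ball whose radius does not depend on $n$.

Fix $o\in V$. Choose $r_n\to\infty$ slowly enough that the set $V_n'$ of vertices whose $r_n$-ball is isomorphic to $N_{r_n}(o)$ has density tending to one. For each $v\in V_n'$ fix such an isomorphism, and use it to carry each local function $f$ on $G$ to a function $f^v$ on $G_n$. Then $\nu_n^t(f^v)\to\nu^t(f)$ uniformly in $v\in V'_n$.

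The entropy inequality in Theorem~\ref{thm:clv} has two standard consequences. First, relative entropy decays along the dynamics:
\[
\mathrm{KL}(\nu_n^t\,\|\,\mu_n)\le e^{-t/C_1}|V_n|\log q .
\]
Second, if changing one color changes a function $\psi$ by at most $c$, then Herbst's argument and the variational formula for entropy \cite{BLM13} give
\[
|\nu_n^t(\psi)-\mu_n(\psi)|\le c\sqrt{C_1|V_n|\,\mathrm{KL}(\nu_n^t\,\|\,\mu_n)/2}.
\]
Apply this to $\psi=\sum_{v\in V_n'}\pm f^v$, with the signs of $\nu_n^t(f^v)-\mu_n(f^v)$. Here $c$ is bounded in terms of $f$ and $\Delta$. We obtain
\[
\limsup_{n\to\infty}\frac1{|V_n|}\sum_{v\in V_n'}|\mu_n(f^v)-\nu^t(f)|\le C_f\,e^{-t/(2C_1)} .
\]
It follows that $\nu^t(f)$ is Cauchy as $t\to\infty$. So $\nu^t$ converges weakly to an invariant measure $\mu$, and
\[
\frac1{|V_n|}\sum_{v\in V_n'}|\mu_n(f^v)-\mu(f)|\to0\qquad\text{for every local }f .
\]
This is the asserted local convergence.

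By a diagonal argument there are $v_n\in V_n'$ with $\mu_n(f^{v_n})\to\mu(f)$ for all local $f$. So $\mu$ is a Gibbs measure, and it inherits \eqref{eq:decay} from the measures $\mu_n$. By Fact~\ref{fact:tail} it is extremal, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Markov Chains on Trees}

\begin{proof}[Proof of Corollary~\ref{cor:chains}]
Let $\pi$ be the stationary distribution of $Q$, and put $A(a,b)=Q(a,b)/\pi(b)$. The chain is a Gibbs measure for this system. Its marginal on a ball is the Gibbs distribution of that ball, viewed as a finite graph.

Consider any finite-volume measure on $\T_d$ or on a ball. The spins along a path of unpinned vertices form a Markov chain whose kernels have rows proportional to $Q(a,b)w(b)$ for some $w>0$. The log-likelihood ratio of two rows has oscillation at most $4\operatorname{artanh}\theta$, so their total variation distance is at most $\theta$. Spins separated by a pinned vertex are independent. Therefore
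\[
|\Cov(f_u(X_u),f_v(X_v))|\le\theta^{\dist(u,v)}\norm{f_u}_\infty\norm{f_v}_\infty .
\]
By Haagerup's inequality \cite{Haa79}, in its form for regular trees, the matrix $\mathbb I\{\dist(u,v)=k\}$ has norm at most $2(k+1)(d-1)^{k/2}$ on $\ell^2(\T_d)$. So \eqref{eq:SI} holds with
\[
C_0=2\sum_{k\ge0}(k+1)\big(\theta\sqrt{d-1}\big)^k<\infty .
\]
Theorem~\ref{thm:clv} now gives a uniform gap on $\T_d$, and the same gap on every ball. The latter implies extremality by Lemma~\ref{lem:decay} and Fact~\ref{fact:tail}. Theorem~\ref{thm:main} completes the proof.
\end{proof}

\end{document}
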